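\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\fM}{\mathfrak m}
\newcommand{\fL}{\mathfrak l}
\newcommand{\ve}{\varepsilon}
\newcommand{\bd}{\partial}

\begin{document}
\title[Contact structures of fibered graph multilinks]{Compatible contact structures of fibered graph multilinks in closed 3-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We read off from the splice diagram whether a fibered graph multilink in $S^3$ is compatible with the tight contact structure, with no assumption on the twisting of its Seifert pieces. This is deduced from a combinatorial criterion for universal tightness which applies to every fibered graph multilink in every closed oriented $3$-manifold. As a corollary, we decide the tightness of the Milnor fibration of $f\bar g$ on an arbitrary normal surface singularity.
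\end{abstract}

\maketitle

\section{Introduction}

An open book decomposition of a closed, oriented $3$-manifold $M$ carries a positive contact structure~\cite{tw}, unique up to isotopy~\cite{giroux}. The same holds when the binding has multiplicities, that is, for a fibered multilink~\cite{behm,ishikawa1}. This is the {\it compatible contact structure} of the multilink.

A {\it graph multilink} is one whose exterior can be cut along tori into Seifert fibered pieces. For a fibered multilink this means that the monodromy has no pseudo-Anosov component. M.~Ishikawa~\cite{ishikawa2} considered the fibered graph multilinks in $S^3$ which are {\it positively-twisted} (PT), meaning that two regular fibers of each piece link positively. He proved that tightness is then equivalent to the orientation being {\it canonical}: when all weights of the splice diagram are taken positive, the multiplicities have one sign. In this paper we allow arbitrary twisting and an arbitrary ambient manifold.

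Consider first a fibered graph multilink in a homology $3$-sphere $\Sigma$. Take a splice diagram whose Seifert fibers are transverse to the fiber surfaces, and orient the Seifert fibers so that the intersections are positive. The minimal diagram will do~\cite[Theorem~11.2]{en}, except that for the trivial knot and the Hopf link we use one node of valence two. Each {\it end} of a node, i.e.\ each edge leaving it, has a weight, cuts off a {\it branch} of $\Sigma$, and represents a possibly empty component of the Seifert multilink of that node. We call the end
\begin{itemize}
\item {\it negative} if its weight and multiplicity are non-zero and this component is oriented against the Seifert fibers;
\item {\it trivial} if its weight is $\pm1$ and its branch is a solid torus, whatever part of the link it contains.
\end{itemize}
A node is {\it negatively-twisted} if two of its regular fibers link negatively.

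\begin{thm}\label{thm1}
The compatible contact structure of a fibered graph multilink in $S^3$ is tight if and only if the following holds.
\begin{itemize}
\item[$(*)$] Every node either has no negative end, or is negatively-twisted, has exactly one negative end, and has at most one non-trivial end among its other ends.
\end{itemize}
In any homology $3$-sphere, $(*)$ implies universal tightness.
\end{thm}

For PT multilinks, $(*)$ says that the orientation is canonical (Remark~\ref{rempt}). So the theorem contains that of~\cite{ishikawa2} and extends its ``if'' part to all homology spheres. The ``only if'' part does not extend (Example~\ref{ex1}). By~\cite{hedden2}, the theorem also identifies the strongly quasipositive fibered graph links in $S^3$.

In a general $3$-manifold we use an {\it angle diagram}. It is the dual graph of the decomposition into Seifert pieces, in which each edge records the angle between the Seifert fibers on its two sides. The solid tori around link components and singular fibers give edges called {\it legs}, for which one of the two fibers is replaced by the meridian. In Section~2 we define three elementary moves, each of which makes the diagram smaller.

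\begin{thm}\label{thm2}
Let $L$ be a fibered graph multilink in a closed, oriented $3$-manifold. Apply the moves of Definition~\ref{moves} to an angle diagram of $L$, in any order, until none applies. The compatible contact structure of $L$ is universally tight if and only if no leg of the resulting diagram has negative angle.
\end{thm}

Now let $(X,O)$ be a normal complex surface germ and $f,g:(X,O)\to(\C,0)$ holomorphic germs without common branch. Let $R$ be the dual graph of a good resolution of $fg$, with an arrow for each branch, and put $m_u=\mathrm{ord}_{E_u}f-\mathrm{ord}_{E_u}g$ for each exceptional curve $E_u$. By Pichon and Seade~\cite{ps}, the multilink $L_f-L_g$ is fibered if and only if $m_u\neq0$ whenever $u$ has positive genus or valence at least three, and $f\bar g/|f\bar g|$ is then a fibration of it. Call a vertex {\it essential} if it comes from a vertex of positive genus or of valence at least three in the minimal good resolution of $X$. Let $R_0\subset R$ be the smallest connected subgraph containing all essential vertices and all cycles. If $R_0\ne\emptyset$, every arrow has a nearest vertex in $R_0$.

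\begin{cor}\label{cor3}
Suppose that $L_f-L_g$ is fibered. The compatible contact structure of $f\bar g/|f\bar g|$ is tight if and only if $R_0\neq\emptyset$ and the vertex $u\in R_0$ nearest to each arrow satisfies $m_u>0$ for the arrows of $f$ and $m_u<0$ for those of $g$. It is then universally tight. In particular, it is overtwisted whenever $X$ has a linear or star-shaped resolution graph.
\end{cor}

The case $X=\C^2$ is the corollary of~\cite{ishikawa2}. Among other earlier results, Seifert multilinks were studied in~\cite{ishikawa1}, and the effect of cabling in~\cite{hedden1,ishikawa1,behm}. For ordinary open books, tightness has been decided for periodic monodromies~\cite{ch}, on the one-holed torus~\cite{baldwin}, and recently for reducible monodromies of the four-holed sphere~\cite{park}. Lekili and Ozbagci~\cite{lo} proved universal tightness for the Milnor open books of holomorphic germs, and our proof of the ``if'' part of Theorem~\ref{thm2} ends with an argument of theirs. The building blocks that we use go back to Lutz~\cite{lutz} and appear in~\cite{ishikawa1,ishikawa2,lo,ghs}. Most of the work lies in the ``only if'' part, where virtually overtwisted solid tori with cores of finite order have to be excluded.

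Theorem~\ref{thm2} decides universal tightness only. Tightness is strictly weaker, even for PT multilinks in homology spheres (Example~\ref{ex2}), and we do not decide it in general.

Section~2 introduces angle diagrams and their moves. In Section~3 we construct the compatible contact structure and follow it through the moves. Section~4 treats the diagrams to which no move applies. The three results above are proved in Section~5.

\section{Preliminaries}

\subsection{Facts from contact topology}

Contact structures are positive and cooriented. We write UT for ``universally tight''. A $\pi_1$-injective $3$-dimensional submanifold of a UT manifold is UT. We use convex surfaces as in~\cite{honda}, and the following facts.

\begin{itemize}
\item[(F1)] A contact connected sum, possibly of a manifold with itself, is tight if and only if its summands are~\cite{colin}. Applying this to universal covers gives the same statement for UT.
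\item[(F2)] Every contact form of a closed overtwisted $3$-manifold has a contractible Reeb orbit~\cite{hofer}, and Haken and Seifert manifolds have residually finite fundamental groups~\cite{hempel}. Hence a contact form on a closed Haken or Seifert manifold is UT if all its closed Reeb orbits have infinite order in $\pi_1$.
\item[(F3)] In a tight solid torus with convex boundary, every rational slope between the meridian and the boundary slope is the dividing slope of a convex torus parallel to the boundary~\cite[Section~4]{honda}.
\item[(F4)] A tight solid torus with convex boundary and longitudinal dividing curves is UT. Indeed, it is the $S^1$-invariant structure determined by the dividing arcs of a meridian disk~\cite[Section~5]{honda}.
\item[(F5)] For coprime $p,q\geq2$, the maximal Thurston--Bennequin number in the tight $S^3$ is $pq-p-q$ for the $(p,q)$-torus knot and $-pq$ for its mirror image~\cite{eh1}.
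\end{itemize}

\subsection{Graph decompositions and adapted contact structures}

A {\it block} is a product $N_v=S_v\times S^1$, where $S_v$ is a compact, connected, oriented surface with non-empty boundary, other than a disk. We write $t\in\R/\Z$ for the fiber coordinate and $H=H_v$ for the oriented fiber. A {\it tube} is $T^2\times[0,1]$ with none, one or both of its boundary tori collapsed along a linear foliation by circles, called meridians.

We consider closed $3$-manifolds obtained by gluing the boundary tori of blocks linearly to those of tubes. The dual graph has a {\it node} for each block and an edge for each tube. An edge is a {\it leg} if its tube is collapsed on at least one side, and is {\it inner} otherwise. The {\it ends} of $v$ are the boundary tori of $N_v$, and $v$ is {\it planar} if $S_v$ is. The {\it weight} of a leg at $v$ with meridian $\fM$ is $|\fM\cdot H_v|$. We write $Y_v$ for the union of $N_v$ and its legs.

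At an end $i$, let $Q_i$ be the component of $-\bd S_v\times\{0\}$, with coordinate $\vartheta\in\R/\Z$, and let $r$ be a collar coordinate increasing into the block. The line spanned by $Q_i-sH$ has {\it slope} $s$, and $H$ has slope $\infty$. A change of trivialization shifts the slopes at the ends by integers with sum zero.

\begin{dfn}
A contact structure is {\it adapted} to the decomposition if it is $\ker(dt+\beta)$ on each block, with $\beta$ a $1$-form on $S_v$, and is $\ker\gamma(r)$ near each tube, with $\gamma(r)$ a path of constant $1$-forms on $T^2$.
\end{dfn}

The contact conditions are $d\beta>0$ and $\gamma'\wedge\gamma>0$. The second says that $\gamma$ turns clockwise, and we call its total rotation the {\it turning} of the tube. Near an end $\beta=s(r)d\vartheta$, where $s(r)$ is the slope of the characteristic foliation. So slopes increase towards the block. By Stokes' theorem, the slopes $s_i$ at the ends of a node satisfy
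\begin{equation}\label{area}
\sum_i s_i<0.
\end{equation}
If a torus in a leg has meridional slope, the leg contains an overtwisted disk.

\begin{lemma}\label{unique}
Let $Y$ be a compact $3$-manifold with a circle action. Two invariant contact structures which agree near $\bd Y$ and are positively transverse to all non-constant orbits are isotopic relative to $\bd Y$.
\end{lemma}

\begin{proof}
Let $H$ generate the action and let $\alpha_0,\alpha_1$ be invariant contact forms. Along a fixed circle both contact planes are the normal plane. Since $d(\alpha_j(H))=-\iota_Hd\alpha_j$, the function $\alpha_j(H)$ is a smooth positive multiple of the squared distance from that circle. We may therefore rescale so that $\alpha_0(H)=\alpha_1(H)=u$. Off the fixed set, locally $\alpha_j=u\,dt+\beta_j$, and the contact condition $u\,d\beta+\beta\wedge du>0$ is convex in $\beta$. Along a fixed circle, both $d\alpha_j$ orient the normal plane as the action does, so both $\alpha_j$ orient the circle in the same way. Hence the linear interpolation consists of contact forms, and Gray's theorem applies.
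\end{proof}

\begin{lemma}\label{deform}
Let $s_i(c)$, $0\leq c\leq c_1$, be a smooth deformation of the slopes of an adapted contact structure $\xi$, during which \eqref{area} holds and all turnings stay positive. Then $\xi$ is isotopic, through adapted structures, to one with slopes $s_i(c_1)$. The same holds on $Y_v$ relative to $\bd Y_v$, if only the slopes at the legs are changed.
\end{lemma}

\begin{proof}
Germs of $\beta$ along $\bd S_v$ extend to a form with $d\beta>0$ whenever \eqref{area} holds. Germs of the decreasing function $\arg\gamma$ extend over a tube whenever the turning is positive. Both sets of extensions are convex, so they can be chosen smoothly in $c$, starting from $\xi$. Now apply Gray's theorem.
\end{proof}

Note that raising $s_i$ increases the turning of the tube at $i$.

\subsection{Angle diagrams}

To the side $j=0,1$ of a tube we attach a vector $h_j\in H_1(T^2;\R)$. It is the fiber $H$ of the adjacent block or, on a collapsed side, the meridian oriented so that $\gamma(h_j)>0$ nearby. Choose a Euclidean metric on $H_1(T^2;\R)$ and a continuous argument of $\gamma$. Choose $\arg h_j$ so that $|\arg h_j-\arg\gamma|<\pi/2$ near the side $j$. The {\it angle} of the edge is
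\[
\theta=\arg h_1-\arg h_0 .
\]
It does not depend on the direction of the tube, and its sign does not depend on the metric. When we add the angles of parallel tubes, we use one metric for both. The {\it angle diagram} is the dual graph together with the gluing data and the angles.

Consider a leg at a node, collapsed at $0$. Then $\arg\gamma$ decreases from $\arg\fM+\pi/2$ to a value within $\pi/2$ of $\arg H$. So there are three cases.
\begin{itemize}
\item If $\theta>0$, then $\gamma(H)>0$ on the whole leg, including its core. We call the leg {\it positive}.
\item If $\theta=0$, then $H=\fM$, and $\gamma(H)>0$ off the core.
\item If $\theta<0$, the leg contains a torus of slope $\infty$. We call the leg {\it negative}. If its weight is $0$, it is overtwisted.
\end{itemize}
A tube collapsed on both sides has turning $\pi-\theta$. It is covered by the standard $S^3$ if $\theta>0$, it is the standard $S^1\times S^2$ if $\theta=0$, and it is overtwisted if $\theta<0$.

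\begin{dfn}\label{moves}
The {\it moves} on an angle diagram are the following.
\begin{itemize}
\item[(1)] {\it Absorbing.} At a planar node with at least three ends, delete a positive leg of weight $1$, making it a part of the block.
\item[(2)] {\it Merging.} If a planar node has exactly two ends, lying on different edges, erase it, join the two edges and add their angles.
\item[(3)] {\it Splitting.} If a node $v$ has a leg of angle $0$, delete $v$ and this leg, and collapse every other end of $v$ along $H_v$, keeping all angles.
\end{itemize}
A diagram is {\it reduced} if no move applies.
\end{dfn}

Each move lowers the total number of nodes and edges. Splitting may make the diagram disconnected or empty.

\section{Compatible contact structures and the moves}

Let $L\subset M$ be a fibered graph multilink, and let $\phi$ be the closed $1$-form on $M\setminus L$ given by the fibration. A contact form $\alpha$ is compatible with $L$ if it is positive along $L$ and $d\alpha$ is positive on the interiors of the fiber surfaces.

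The monodromy is isotopic to a map which is periodic outside a union of annuli and is a linear twist on them; see~\cite{mm} or~\cite{en}. Remove neighborhoods of the singular fibers from the resulting Seifert pieces, and also that of a regular fiber if a base would otherwise be a disk. We obtain a decomposition of $M$, with at least one node, such that $L$ consists of cores of legs, $\phi$ is constant near each tube, and
\[
\phi=\kappa_v(dt+\eta_v)\quad\text{on }N_v,\qquad \kappa_v>0,
\]
with $\eta_v$ a closed form on $S_v$. The slopes $p_i$ of the fiber surfaces at the ends of a node have sum zero. A leg whose core is not in $L$ is called {\it empty}.

Orient the core of a leg as a component of $L$ or, if the leg is empty, by $\phi$. Orient its meridian to link the core positively. The {\it angle diagram of $L$} assigns to each edge the ordinary oriented angle $\theta\in(-\pi,\pi)$ from $h_0$ to $h_1$.

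Fix a component of $L$, called the {\it root}, and let $d(v)\geq1$ be the number of edges from $v$ to the root. At each node choose one end at which a shortest path to the root begins. For small $\delta>0$ put
\begin{equation}\label{pert}
x_i=-\delta^{2d(v)}\ \text{ at the chosen end},\qquad x_i=\delta^{2d(v)+1}\ \text{ at the others}.
\end{equation}
The $x_i$ have negative sum at each node and are positive at each leg other than the root. At the two ends of an inner edge, either both are positive, or one is positive and the other is $-\delta$ times it.

\begin{prop}\label{compat}
For small $\delta>0$, there is an adapted contact structure compatible with $L$ whose slopes are $s_i=p_i+x_i$ and whose diagram is that of $L$. Its turning is less than $\pi$ on the legs and tends to $0$ with $\delta$ on the inner edges.
\end{prop}

\begin{proof}
Since \eqref{area} holds, we can choose $\beta$ on $S_v$ with $d\beta>0$ and $\beta=(s_i+r)d\vartheta$ near each end. Put $\alpha=\kappa_v(dt+\beta)$ on $N_v$. Then $\phi\wedge d\alpha>0$, and $\alpha$ restricts on the end $i$ to $\gamma_i=\phi+\kappa_vx_i\,d\vartheta$.

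Orient a tube towards an end $i$ of a node $v$, and define $\gamma$ on it as the straight segment from a form $\gamma_j$ to $\gamma_i$. The contact condition and the compatibility become
\begin{equation}\label{two}
\gamma_i\wedge\gamma_j>0\qquad\text{and}\qquad(\gamma_i-\gamma_j)\wedge\phi>0.
\end{equation}
On an inner edge, $\gamma_j$ is the form already given at the other end $j$, which belongs to a node $w$. The second expression is $\kappa_v^2x_i+\kappa_w^2x_j$, and the first differs from it by $O(x_ix_j)$. Both are positive by~\eqref{pert}. On an empty leg take $\gamma_j=\phi$, so that both equal $\kappa_v^2x_i>0$. Around a component of $L$, take a fixed $\gamma_j$ with $\gamma_j(\fM)=0$ and $\phi\wedge\gamma_j>0$. It is positive along $L$, and \eqref{two} holds because $\gamma_i$ is close to $\phi$.

Near a core we parametrize the segment by the square of the radius, which makes $\alpha$ smooth. The corners at the ends can be rounded, since the conditions $\gamma'\wedge\gamma>0$ and $\gamma'\wedge\phi>0$ are convex in $\gamma'$. Finally, $\gamma_i$ is positive on both $h_0$ and $h_1$, so every angle lies in $(-\pi,\pi)$.
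\end{proof}

\begin{prop}\label{follow}
Let a move be applied to the diagram of an adapted contact structure $\xi$. The new diagram is that of an adapted structure $\xi'$ with the same slopes at all remaining ends. For absorbing and merging, $\xi'$ is isotopic to $\xi$. For splitting, $\xi$ is obtained from $\xi'$ and a standard $S^3$ by contact connected sums. In particular, $\xi$ is UT if and only if $\xi'$ is.
\end{prop}

\begin{proof}
On a positive leg of weight $1$, the circle action of the block extends freely, and $\xi$ is invariant and transverse to the orbits. So the leg can be counted as a part of the block.

A planar block with two ends is $T^2\times[0,1]$. In the coordinates of the first end its boundary slopes are $s_1<-s_2$. By Lemma~\ref{unique} we may assume that $\beta=s(r)d\vartheta$ throughout, with $s$ increasing from $s_1$ to $-s_2$. The block and its two tubes then form one tube. The angles add, because $\gamma(H)>0$ on the block.

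Let $Y$ be the union of $N_v$ and a leg of angle $0$. The circle action extends to $Y$ and fixes the core of the leg. The orbit space is a copy of $S_v$ in which one boundary circle consists of fixed points. To define $\xi'$, replace $Y$ by one solid torus for each other end $i$, in which the slope continues to increase from $s_i$ until it reaches $\infty$ at the core. The circle acts on these solid tori by rotation about their cores. Add a standard $S^3$ with the rotation about a Hopf fiber. The orbit spaces are annuli and a disk, and that of $Y$ is obtained from them by attaching bands along the circles of fixed points.

Attaching a band is a connected sum at two fixed points. It can be done equivariantly and as a contact connected sum, with neck $(S^2\times\R,\ z\,d\tau+\rho^2dt)$, where $(\rho,t,z)$ are cylindrical coordinates on $S^2$. This gives an invariant contact structure on $Y$ which equals $\xi$ near $\bd Y$ and is positively transverse to the non-constant orbits. It is isotopic to $\xi$ by Lemma~\ref{unique}. The last assertion follows from (F1).
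\end{proof}

\section{Contact structures of reduced diagrams}

In this section $\xi$ is an adapted contact structure on a connected manifold $M$ whose diagram has at least one node. The next argument follows a remark in~\cite[Section~2]{lo}.

\begin{prop}\label{suff}
If all legs are positive and no $Y_v$ is a solid torus, then $\xi$ is UT.
\end{prop}

\begin{proof}
Each $Y_v$ is Seifert fibered, and $\xi$ is invariant and transverse to its fibers. Choose a contact form with $\alpha(H_v)=1$ on $Y_v$ which is $T^2$-invariant on the inner tubes. Its closed Reeb orbits are Seifert fibers or essential curves on the tori of inner tubes. If there is an inner edge, all $Y_v$ have incompressible boundary, so these orbits have infinite order in $\pi_1(M)$. This is also true if $M=Y_v$ has infinite fundamental group. In both cases (F2) applies.

Otherwise the circle action lifts to a linear action on $S^3$. Its Euler number is negative by Stokes' theorem, so the standard contact structure is invariant and positively transverse to it. We conclude by Lemma~\ref{unique}.
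\end{proof}

For the converse we need three lemmas.

\begin{lemma}\label{heeg}
Let $V\cup_TV'$ be a UT union of two solid tori. Suppose that the contact structure is $T^2$-invariant near $T$, with irrational slope on $T$. Then $V$ or $V'$ is UT.
\end{lemma}

\begin{proof}
In $S^1\times S^2$ both solid tori are $\pi_1$-injective. Otherwise we pass to the universal cover $S^3$. Choose coordinates in which slopes increase from $V$ to $V'$, and the meridians of $V$ and $V'$ have slopes $-\infty$ and $0$. Then $-1$ is a longitudinal slope for both. The tori of rational slope near $T$ can be perturbed to be convex. If the slope of $T$ exceeds $-1$, then by (F3) there is a convex torus of slope $-1$ in $V$ parallel to $T$. It bounds a solid torus containing $V'$, so $V'$ is UT by (F4). Otherwise there is such a torus in $V'$, and $V$ is UT.
\end{proof}

The second part of the next lemma is close to the results on neighborhoods of torus knots in~\cite{eh2,elt}. We give a direct proof.

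\begin{lemma}\label{torus}
Let $E$ be the exterior of a non-trivial torus knot $K$ in the tight $S^3$. Suppose that the contact structure on $E$ is invariant under the circle action of the Seifert fibration.
\begin{itemize}
\item[(1)] If it is transverse to the fibers of $E$, then $K$ has a Legendrian representative with $tb=0$.
\item[(2)] If it is transverse to the fibers, or if a regular fiber in the interior of $E$ is Legendrian, then the solid torus complementary to $E$ is UT.
\end{itemize}
\end{lemma}

\begin{proof}
In the transverse case, take a Seifert surface $F\subset E$ transverse to the fibers, with boundary transverse to the contact planes. It has positive genus. Flowing along the fibers gives $F\times[-\ve,\ve]$ with contact form $dt+\beta$, where $d\beta>0$ and $\beta>0$ on $\bd F$. Let $Z$ be the Liouville field of $\beta$. The contact vector field $t\bd_t+Z$ shows that the rounded boundary of this product is convex, with dividing set $\bd F\times\{0\}$. Fold it along a non-separating curve of $F\times\{\ve\}$, which creates two more dividing curves~\cite[Section~5.3]{honda}. A curve of $F\times\{\ve\}$ parallel to $\bd F$ is now non-isolating. So it has a Legendrian realization $\ell$ with twisting $0$ relative to $F$. This proves (1).

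In the other case let $\ell$ be the Legendrian fiber. By invariance its twisting relative to the fibration is $0$. In both cases $\ell$ is a longitude of $K$, and it lies with twisting $0$ on a torus in $E$ parallel to $\bd E$. Make this torus convex relative to $\ell$. Its dividing curves miss $\ell$, hence are longitudes, and (F4) gives (2).
\end{proof}

The covering argument in the next proof is modeled on Giroux's for circle bundles~\cite{giroux2}.

\begin{lemma}\label{onenode}
Let $v$ be a node of a reduced diagram. If $Y_v$ is UT, then all legs at $v$ are positive.
\end{lemma}

\begin{proof}
We first show that a block with two negative legs is overtwisted. Raise the slope $s_1$ at one of them and lower the slope $s_2$ at the other by the same amount. The turning of the second leg stays positive, because its torus of slope $\infty$ is never reached. By Lemma~\ref{deform} we can make $s_1$ arbitrarily large, and the first leg then contains a torus of meridional slope.

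Since the diagram is reduced and $Y_v$ is tight, no leg at $v$ has weight $0$. So $Y_v$ is Seifert fibered over an orientable orbifold $\mathcal O$. Suppose that there is a negative leg, whose core lies over $x\in\mathcal O$. Let $C\subset\pi_1^{\rm orb}(\mathcal O)$ be the finite cyclic group generated by a loop around $x$. If $C$ is a proper subgroup, residual finiteness gives a finite cover of $\mathcal O$ in which $x$ has at least two preimages. The induced cover of $Y_v$ is a block with legs, two of which are negative. This is impossible.

Thus $C=\pi_1^{\rm orb}(\mathcal O)$, and $\mathcal O$ is a disk with at most one cone point or a sphere with at most two. As the diagram is reduced, $v$ has at least three ends, and each leg other than the negative one gives a cone point. For a disk, this makes $x$ a regular point while the group is non-trivial, a contradiction. For a sphere, $x$ is regular and there are exactly two cone points. Their orders $p,q$ are coprime, since the group is trivial.

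The universal cover of $Y_v$ is then $S^3$, and the negative leg lifts to a neighborhood of a $(p,\pm q)$-torus knot. A fiber on its torus of slope $\infty$ is a Legendrian representative with $tb=\pm pq$. Lemma~\ref{torus}(1) gives another with $tb=0$. For either sign, one of them contradicts (F5).
\end{proof}

\begin{prop}\label{incomp}
Suppose that $\xi$ is UT and that its diagram is reduced and has a leg. Then the tori of all inner edges are incompressible.
\end{prop}

\begin{proof}
Every planar node has at least three ends. Replace $M$ by the covering space induced by the universal cover of the graph. The diagram becomes a reduced tree, possibly infinite. Fix a torus of irrational slope in each tube. It cuts $M$ into two {\it branches}. A branch without nodes is called a leg. Any other branch has a first node $v$, and the remaining ends of $v$ cut off its {\it children}.

Call a branch $B$ {\it compressible} if $\bd B$ compresses in $B$. Then $B$ is the connected sum of a solid torus $V$ and a manifold without boundary, and we can take it to be a contact connected sum. By (F1), $B$ is UT if and only if $V$ is, and replacing $B$ by $V$ leaves the ambient manifold UT. The weight of a compressible child is defined by the meridian of its solid torus.

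A branch $B$ with first node $v$ is compressible if and only if
\begin{itemize}
\item[(i)] some child is compressible of weight $0$, or
\item[(ii)] $v$ is planar, all children are compressible of non-zero weight, and at most one weight exceeds $1$.
\end{itemize}
To see this, replace the compressible children by their solid tori. In case (i), a meridian disk and a vertical annulus form a compressing disk. If (i) fails, $N_v$ and the solid tori form a Seifert manifold, whose boundary is incompressible unless it is a solid torus. That exception is case (ii). The core of each child named in (i) or (ii) has non-zero intersection number with the compressing disk, so these children are $\pi_1$-injective in $B$.

The {\it depth} of a compressible branch $B$ is the least $k$ such that $\bd B$ compresses in the part of $B$ formed by the first $k$ generations of nodes and their legs. Legs have depth $0$. The argument above, applied to this part, shows that (i) or (ii) holds with children of smaller depth. Depths are bounded, since there are finitely many edges up to covering transformations.

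\begin{claim}\label{claimleg}
A compressible UT branch is a leg.
\end{claim}

Take a counterexample $B$ of least depth. The children of smaller depth given by (i) or (ii) are UT, hence are legs. Case (i) is impossible, since a leg of weight $0$ has angle $0$ or is overtwisted. In case (ii), $B$ is $Y_v$ with a collar, so its legs are positive by Lemma~\ref{onenode}. There are at least two of them, so one has weight $1$ and can be absorbed. This proves the claim.

Now suppose that some inner edge has a compressible branch. Choose such a branch $B_0$ of greatest depth. By the claim, its solid torus $V_0$ is not UT. The opposite branch $B_0^c$ is incompressible, for otherwise Lemma~\ref{heeg} would make it UT, and hence a leg. Let $v$ be the first node of $B_0^c$ and $B_1,\dots,B_n$ its children. None of them is compressible of weight $0$. Replace every compressible $B_i$, $0\leq i\leq n$, by its solid torus $V_i$, and call the resulting UT manifold $M'$. The core of $V_0$ has finite order in $\pi_1(M')$.

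Suppose that some $B_i$ is incompressible. For each such $i$, the branch $B_i^c$ is incompressible too. Otherwise (i) or (ii) would involve its child $B_0$, and its depth would exceed that of $B_0$. So $N_v$ and the solid tori form a Seifert manifold with non-empty boundary which is $\pi_1$-injective in $M'$. Its fibers have infinite order, a contradiction.

Thus all $B_i$ are compressible, and the exterior of $V_0$ in $M'$ is a Seifert manifold other than a solid torus. If $V_0$ had weight $0$, then $\pi_1(M')$ would be the orbifold group of the base of this exterior. The core would represent the boundary loop, which has infinite order. Hence $M'$ is a closed Seifert manifold with fibers of finite order. Its universal cover is the tight $S^3$, with the lifted Seifert fibration.

Suppose that the lifts of $V_0$ are unknotted. There are at least two, because the exterior of $V_0$ is not covered by a solid torus. Two fibers in $S^3$ have non-zero linking number, so one lift is $\pi_1$-injective in the complement of another. Then neither the latter lift nor its complement is UT, against Lemma~\ref{heeg}.

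So the lifts of $V_0$ are neighborhoods of non-trivial torus knots. The two singular fibers of $S^3$ have different orders, so the covering group acts on the base by rotations about them. Hence $M'$ has exactly two singular fibers, say the cores of $V_1$ and $V_2$. For $i=1,2$ the complement of $V_i$ is a solid torus in which $V_0$ is $\pi_1$-injective, so it is not UT. By Lemma~\ref{heeg} and Claim~\ref{claimleg}, $B_1$ and $B_2$ are legs.

Let $E\subset S^3$ be the union of their lifts and a thickened vertical annulus joining them in the lift of $N_v$. It is a torus knot exterior with an invariant contact structure. If both legs are positive, the structure is transverse to the fibers. Otherwise $E$ contains a Legendrian regular fiber. By Lemma~\ref{torus}(2) the complementary solid torus is UT. But it contains a lift of $V_0$ as a neighborhood of its core. This contradiction completes the proof.
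\end{proof}

\section{Proofs of Theorems~\ref{thm1} and~\ref{thm2} and Corollary~\ref{cor3}}

By Proposition~\ref{compat}, Theorem~\ref{thm2} is a special case of the following statement.

\begin{thm}\label{general}
Let the diagram of an adapted contact structure $\xi$ be reduced by any sequence of moves. Then $\xi$ is UT if and only if no leg of the reduced diagram has negative angle.
\end{thm}

\begin{proof}
By Proposition~\ref{follow} we may assume that the diagram is reduced and connected. A single tube was treated in Section~2.3, so assume that there is a node. If no leg is negative, all legs are positive. Then no $Y_v$ is a solid torus, since otherwise absorbing or merging would apply. So $\xi$ is UT by Proposition~\ref{suff}. Conversely, let $\xi$ be UT and suppose that there is a leg. By Proposition~\ref{incomp} each $Y_v$ is $\pi_1$-injective, hence UT. Its legs are positive by Lemma~\ref{onenode}.
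\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
Consider an adapted contact structure on a homology sphere. At an end $i$ of a node $v$, let $\fM_i$ and $\fL_i$ be the primitive classes which are null-homologous in the branch $B_i$ cut off by $i$ and in its complement, respectively. Let $\mu_i$ and $\lambda_i$ be their slopes, let $a_i=|\fM_i\cdot H|$ be the weight, and let $A_v$ be the linking number of two fibers. By~\cite[Section~7]{en},
\begin{equation}\label{long}
\sigma_i:=|\fL_i\cdot H|=\prod_{j\neq i}a_j,\qquad
\lambda_i=-\sum_{j\neq i}\mu_j,\qquad \lambda_i-\mu_i=\frac1{A_v}.
\end{equation}
If $A_v=0$, one end $z$ has weight $0$ and the others have weight $1$. We then put $\mu_z=-\infty$, and $\lambda_j=+\infty$ for $j\neq z$.

Let $I_i\subset\R\cup\{\infty\}$ be the open arc running upwards from $\mu_i$ to $\lambda_i$. It is $(\mu_i,\lambda_i)$ if $A_v\geq0$ and the complement of $[\lambda_i,\mu_i]$ if $A_v<0$. As a set of lines it is the same from both sides of the edge, so it is defined for every edge. We call the contact structure {\it confined} if every torus of every tube has its slope in the arc of that edge.

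Call an end {\it low} if $s_i\leq\mu_i$, and let $(**)$ be condition $(*)$ with ``negative end'' replaced by ``low end''. By \eqref{area} and \eqref{long}, a node with $A_v<0$ has a low end. In a confined structure, a node with $A_v\geq0$ has none. The moves change a branch only by removing connected summands which are homology spheres, so they preserve $\fM_i$, $\fL_i$ and $A_v$.

\begin{claim}\label{c1}
A tight adapted contact structure on $S^3$ is confined and satisfies $(**)$.
\end{claim}

We use induction on the size of the diagram. Suppose that it is reduced. It has no negative leg, by Theorem~\ref{general}. A node would then give either an incompressible torus or a Seifert fibration of $S^3$ with at least three singular fibers. So it is a single tube with turning less than $\pi$, which is confined.

Otherwise apply a move at a node $v$. The result consists of tight $3$-spheres, for which the claim holds. The branches at the other nodes keep their topological types, so we need only examine $v$ and its edges.

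Suppose that a leg $0$ is absorbed. Its slopes fill $(\mu_0,s_0]$, which lies in $I_0$ if $A_v\leq0$. If $A_v>0$, the other ends are not low, so
\begin{equation}\label{up}
s_0<-\sum_{j\neq0}s_j<-\sum_{j\neq0}\mu_j=\lambda_0,
\end{equation}
with the same conclusion. The end $0$ is trivial and not low, so $(**)$ holds.

Suppose that $v$ is split along a leg $0$. The other tubes at $v$ are parts of confined tubes, so their ends are not low. Now \eqref{up} shows that the leg $0$ is confined.

Suppose that $v$ is erased by merging. Confinement is inherited. If $A_v<0$ and both ends were low, then $s_1<\lambda_1=-\mu_2\leq-s_2$. The merged tube would contain the slope $\lambda_1$, which is impossible. This proves the claim.

\begin{claim}\label{c2}
A confined adapted contact structure on a homology sphere which satisfies $(**)$ is UT.
\end{claim}

The moves preserve both hypotheses. Indeed, an absorbed end is not low, and trivial ends remain trivial. In a merging, number the ends so that $2$ is not low. The new slopes then fill $[s_1,-s_2]$ with $-s_2<\lambda_1$, so they lie in $I_1$. In a splitting the new slopes fill $(s_i,\infty)\subset I_i$. We may thus assume that the diagram is reduced.

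A confined tube without nodes has positive angle. A negative leg at $v$ forces $\infty\in I_i$, and so $A_v<0$. By Theorem~\ref{general} it is enough to show that no node has $A_v<0$.

Let $\gamma_i$ be the contact form on the end $i$ and put $k_i=|\gamma_i(\fL_i)/\gamma_i(\fM_i)|$. If $A_v\neq0$, then
\begin{equation}\label{k}
k_i=\frac{\sigma_i\,|\lambda_i-s_i|}{a_i\,|s_i-\mu_i|}.
\end{equation}
If $A_v=0$, then $k_z=\lambda_z-s_z$ and $k_j=1/(s_j-\mu_j)$ for $j\neq z$. The ratio decreases along $I_i$, and it is inverted when seen from the other side. So the two ends $i,j$ of an inner edge satisfy $k_ik_j<1$.

Call an end $i$ {\it thin} if it is not low, $a_i\leq1$, $k_i>1$, and $B_i$ is a solid torus. A node with $A_v<0$ has at least three ends, so by $(**)$ it has a trivial end which is not low. There $\lambda_i<\mu_i<s_i$, so this end is thin by~\eqref{k}. It remains to show that thin ends do not exist.

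Take a thin end $i$ with $B_i$ minimal. If $B_i$ were a leg, confinement would make it positive of weight $1$ or of angle $0$, and a move would apply. So $B_i$ has a first node $w$, whose end $0$ on the same edge has $k_0<1$. If $A_w<0$, then $w$ has a thin end. It differs from $0$, which contradicts minimality.

Let $A_w\geq0$. Since $B_i$ is a solid torus, (i) or (ii) in the proof of Proposition~\ref{incomp} holds, and the children named there are solid tori. Let $j$ be the end of weight $0$ in case (i), and an end $j\neq0$ of weight $1$ in case (ii). No end of $w$ is low. If $A_w>0$, then \eqref{area} and \eqref{long} give
\[
\lambda_j-s_j>s_0-\mu_0,\qquad \lambda_0-s_0>s_j-\mu_j,
\]
so that $k_0k_j>\sigma_0\sigma_j/(a_0a_j)\geq1$. If $A_w=0$, then $\{0,j\}=\{z,y\}$ with $a_z=0$. In the same way $\lambda_z-s_z>s_y-\mu_y$, so again $k_0k_j>1$. Hence $j$ is thin, against minimality. This proves the claim.

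Now take the structure of Proposition~\ref{compat} for the splice decomposition of $L$, with $\delta$ small. The multiplicity at an end is $\phi(\fM_i)$, so the end is negative exactly when $p_i<\mu_i$. Hence negative ends are low. A node with $A_v<0$ has a negative end, since $\sum_i(p_i-\mu_i)=1/A_v$. So $(**)$ implies $(*)$, and Claim~\ref{c1} proves the ``only if'' part.

Assume $(*)$. We show by induction on $B_i$ that $p_i=\mu_i$ implies $B_i\cap L=\emptyset$. This is clear for a leg. Otherwise the first node $w$ of $B_i$ has $p_0=\lambda_0$ at its end $0$ on the same edge, so that $\sum_{j\neq0}(p_j-\mu_j)=0$. If $A_w<0$, then $p_0<\mu_0$, and $0$ is the negative end of $w$. In any case no other end of $w$ is negative. So $p_j=\mu_j$ for all $j\neq0$, and the induction applies.

Consequently an end with $p_i=\mu_i$ does not lead to the root, and it has $x_i>0$. The low ends are therefore exactly the negative ones, and $(**)$ holds. Inequality \eqref{up} gives $s_i<\lambda_i$ whenever no other end of the node is low, so $s_i\in I_i$ at every end. The turning is small on the inner edges and less than $\pi$ on the legs, so the structure is confined. It is UT by Claim~\ref{c2}.
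\end{proof}

\begin{rem}\label{rempt}
Let $L$ be PT, with all weights positive, and orient the Seifert fibers as in the splice diagram. If the orientation of $L$ is canonical, the multiplicities at all ends have one sign or vanish, so no end is negative. Conversely, suppose that no end is negative and, say, $\phi(H_v)>0$. Then the multiplicities at $v$ are non-negative, and so $\phi(\fM_i),\phi(\fL_i)\geq0$ at every end of $v$. The fiber of an adjacent node $w$ is a positive combination of $\fM_i$ and $\fL_i$, so $\phi(H_w)>0$. By induction the orientation is canonical.
\end{rem}

\begin{proof}[Proof of Corollary~\ref{cor3}]
Give the arrows of $f$ and $g$ their multiplicities, with signs $+$ and $-$ respectively. Add an arrow of multiplicity $0$ at each vertex of valence one. If $h_u$ is the meridian of the curve of a vertex or arrow $u$, then $\phi(h_u)=m_u$. Let $P$ be minus the intersection matrix, which is positive definite. At every vertex
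\begin{equation}\label{bal}
P_{uu}m_u=\sum_{u'}m_{u'},
\end{equation}
where $u'$ runs over the neighboring vertices and arrows. For a connected subgraph $W$, the inverse of the submatrix $P_W$ has positive entries.

By \eqref{bal} and the fiberedness condition, a vertex with $m_u=0$ is rational of valence two, and its neighbors have opposite non-zero multiplicities. We count it as a part of a tube. The other vertices are the nodes. The cohomology class of the fibration is represented by a form $\phi$ as in Section~3 for this decomposition, and it determines the fibration up to isotopy. On a tube oriented from $u'$ to $u$, the pair $(h_{u'},h_u)$ is a positive basis. We measure slopes at $u$ in this basis. Then the fiber surface has slope $m_{u'}/m_u$, and \eqref{area} reads $\sum s_i<P_{uu}$.

If $R_0\neq\emptyset$, the branches pointing away from $R_0$ are solid tori, since they arise from chains by blowing up. We call them {\it outward}. If $R_0=\emptyset$, the same is true of the branches pointing away from a vertex $u$ of a linear resolution, and we call these outward. We may assume that $m_u\neq0$, after replacing $u$ if necessary by the blow-up of one of its two intersection points.

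\begin{claim}\label{c3}
Let $B$ be an outward branch at a node $v$ in which no arrow has the sign opposite to $m_v$. Then absorbing and merging turn $B$ into a positive leg.
\end{claim}

We may assume that $m_v>0$. A single arrow is a positive leg. Otherwise let $u_1$ be the first vertex of $B$, and let $n_B$ be the vector of the total arrow multiplicities at its vertices. Then
\begin{equation}\label{mB}
(m_u)_{u\in B}=P_B^{-1}(n_B+m_v\mathbf e_{u_1}).
\end{equation}
So all $m_u$ in $B$ are positive, and therefore all angles in $B$ are positive. By induction the children of $B$ become positive legs. Since $B$ is a solid torus, at most one has weight greater than $1$. Absorb all but one of them and merge. This proves the claim.

Suppose that the condition of the corollary holds. By the claim, all outward branches at $R_0$ become positive legs. No $Y_v$ with $v\in R_0$ is a solid torus, since a vertex of valence one in $R_0$ is essential. So the structure is UT by Proposition~\ref{suff}.

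Suppose that the condition fails. Then some outward branch $B$ at a node $v$ contains an arrow of sign opposite to $m_v$. Take $B$ minimal. Exchanging $f$ and $g$ only reverses the coorientation, so we may assume that $m_v>0$. Use Proposition~\ref{compat} with the root in $B$. If $B$ has a first node $w$, minimality shows that no arrow in $B$ has sign opposite to $m_w$. Hence $B$ has no positive arrow. By Claim~\ref{c3} its children become positive legs, so absorbing and merging turn $B$ into a leg.

Let $u_1$ be the neighbor of $v$ in $B$. Putting $n_B=0$ in \eqref{mB} shows that the meridian of $B$ has slope $\mu=(P_B^{-1})_{u_1u_1}$. If $B$ is a single arrow, then $\mu=0$. In both cases $m_{u_1}/m_v<\mu$.

We now raise the slope at this leg past $\mu$. Let $W$ be the component containing $v$ of the subgraph of $R\setminus B$ spanned by the vertices with $m_u>0$. Let $z=P_W^{-1}\mathbf e_v$, extended by zero to all other vertices and arrows. For $c\geq0$ put $m^c=m+cz$. At the end of $v$ towards $B$ take the slope
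\[
p_B(c)=\frac{m_{u_1}+c}{m_v+cz_v}.
\]
At every other end of a node $u\in W$ take $m^c_{u'}/m^c_u$, and leave the remaining slopes unchanged. By \eqref{bal}, the slopes at $u\in W$ still have sum $P_{uu}$. The number $1/z_v-\mu$ is the Schur complement of $P_{W\cup B}$ at $v$, so it is positive. Hence $p_B(c)$ increases towards $1/z_v$, and $p_B(c_1)>\mu$ for some $c_1$.

For these unperturbed slopes, the turnings of the tubes other than $B$ stay non-negative. On an edge inside $W$ the turning is $0$. At an end leading out of $W$ with $m_{u'}\leq0$, the slope does not decrease. At a positive arrow the slope stays above the meridional slope $0$. Now add the numbers \eqref{pert}. The derivative of a turning with respect to a slope lies between positive constants for $c\in[0,c_1]$, so all these turnings are positive if $\delta$ is small. The turning of $B$ increases with $c$. Thus Lemma~\ref{deform} applies. At $c=c_1$ the leg $B$ contains a torus of slope $\mu$, so the structure is overtwisted.

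Finally, a linear or star-shaped graph has at most one vertex in $R_0$, so the condition cannot hold for both $f$ and $g$.
\end{proof}

We close with two PT multilinks in homology spheres. In both, $H_v$ is oriented as in the splice diagram.

\begin{ex}\label{ex1}
Join two nodes by an edge with weight $7$ at both ends. Give each node two empty legs of weights $2$ and $3$ and an arrow of weight $1$, and let the multiplicities be $1$ and $-1$. Then $\phi(H_v)=\pm(42-36)$, with the sign of the arrow at $v$. So the link is fibered and all legs are positive. Its contact structure is UT by Proposition~\ref{suff}, although the orientation is not canonical.
\end{ex}

\begin{ex}\label{ex2}
Take three nodes $v,w,w'$ in a row.
\begin{itemize}
\item The node $v$ has weight $1$ towards $w$, an empty leg of weight $2$, and an arrow of weight $3$ and multiplicity $-34$.
\item The node $w$ has weight $11$ towards $v$, weight $1$ towards $w'$, and an empty leg of weight $2$.
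\item The node $w'$ has weight $137$ towards $w$, empty legs of weights $2$ and $3$, and an arrow of weight $1$ and multiplicity $1$.
\end{itemize}
The values of $\phi$ on the three fibers are $4,-4,6$, so the multilink is fibered. Absorbing the arrow at $w'$ reduces the diagram. The arrow at $v$ is a negative leg, so the structure is not UT.

It is nevertheless tight. Choose coordinates at $v$ in which the three ends, in the order listed, have $\mu_0=0$, $\mu_1=\frac12$ and $\mu_2=-\frac23$. At the end $0$ the fiber surface has slope $3$ and $H_w$ has slope $2$. As in Lemma~\ref{onenode}, use the negative leg to arrange $s_1>1$. Replace the leg $1$ by the positive leg with meridional slope $0$, and call the new structure $\xi'$. Inside a convex torus of slope $1$, both legs are standard neighborhoods of Legendrian knots, and the original structure is obtained from $\xi'$ by Legendrian surgery.

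In $\xi'$, absorb the new leg and erase $v$ by merging. In the coordinates of the end $0$, the slopes of the resulting leg at $w$ run from near $3$ through $\infty$ to $\frac23$. They avoid $2$, so this leg is positive, and its weight is $4$. Thus $\xi'$ is UT by Proposition~\ref{suff}. Legendrian surgery on a closed manifold preserves tightness~\cite{wand}, so the original structure is tight.
\end{ex}

\end{document}
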